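# Homotopy abelianness of the twisted hairy graph complexes: the Leibniz rule and three counting identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willwacher proved that the hairy graph complexes of codimension 0 and 1, twisted by the line or tripod elements, are $L_\infty$-quasi-isomorphic to the abelian Lie algebra $\mathbb K[1]\oplus \mathrm{GC}_n^2[1]$. We give an elementary proof. It includes the underlying quasi-isomorphisms of complexes, which the original proof quotes. The $L_\infty$ relations come from applying the Leibniz rule to the Maurer–Cartan equation. The quasi-isomorphisms come from three explicit homotopies $s$, for each of which $\partial s+s\partial$ counts certain vertices or edges.

## 1. The theorem and its earlier proofs

Let $\mathbb K$ be a field of characteristic zero. We use the following notation, explained in §2.

- $c_j$ is the graph with one vertex and $j$ hairs, so $c_3$ is the tripod. $L$ is the line graph.
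- $R_\gamma$ is the operator that inserts the graph $\gamma$ at a vertex in all possible ways.
- $D$ multiplies a hairy graph by its number of edges minus its number of vertices.
- For $\xi=(a,\gamma)\in\mathbb K\oplus\mathrm{GC}^2_n$, put $\rho(\xi)=aD+R_\gamma$.

**Theorem.** *Let $\omega$ be a Maurer–Cartan element of $\mathcal H$ in one of these cases:*

*(a) $\mathcal H=\mathrm{HGC}_{n,n}$, and the coefficient of $L$ in $\omega$ is nonzero;*

*(b) $\mathcal H=\mathrm{HGC}_{n-1,n}$, and the coefficient of $c_3$ in $\omega$ is nonzero;*

*(c) $\mathcal H=\mathrm{HGC}'_{1,2}$ with the Shoikhet $L_\infty$-structure, and the coefficient of $c_3$ in $\omega$ is nonzero.*

*Put $\mu=c_1+\omega$. Then the maps*
$$
F_r(\xi_1,\dots,\xi_r)=\frac1{r!}\sum_{\tau\in \mathbb S_r}\pm\,\rho(\xi_{\tau(1)})\cdots\rho(\xi_{\tau(r)})\,\mu, \tag{1}
$$
*with Koszul signs, form an $L_\infty$-quasi-isomorphism*
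$$
\mathbb K[1]\oplus\mathrm{GC}_n^2[1]\longrightarrow\mathcal H^\omega
$$
*whose source is abelian. In particular, $\mathcal H^\omega$ is formal.*

For $\omega=L,T,T'$ this is the main theorem of [W17] (Theorem 1.4). The case of general $\omega$ is noted in §6 of that paper. The linear term $F_1(a,\gamma)=aD\omega+R_\gamma\mu$ is the map that is extended there. It attaches one hair to $\gamma$ when $\omega=L$, and an odd number of hairs when $\omega=T$.

As in the proof in [W17, §6] and in [FTW, §7], we allow bivalent vertices in $\mathcal H$, since they occur in the source. The trivalent version follows by the remark at the end.

### Earlier proofs

A proof must construct the higher terms and show that the linear term is a quasi-isomorphism.

*The higher terms.* Willwacher [W17] develops pre-Lie pairs and their rooted-tree operations. He builds an auxiliary $L_\infty$-structure on $\mathrm{GC}_n^2[1]$ and maps it to $\mathcal H^\omega$. He trivializes the auxiliary structure by a second morphism, and he incorporates $D$ separately.

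A more direct principle appeared later in other settings. Acting on a Maurer–Cartan element by the exponential group of a dg Lie algebra gives an $L_\infty$-morphism with abelian source; see Fresse–Willwacher [FW20] and Willwacher [W23, Lemma 7.6]. Bandiera's criterion [B, Proposition 6.4] is closely related. Formula (1) is the Taylor expansion of this exponential.

*The linear term.* The line case is due to Willwacher [W10] and Fresse–Willwacher [FW15, Proposition 2.2.9]. The harder tripod case is due to Turchin–Willwacher [TW, Theorem 3]. They reduce first to two-coloured graphs and then to monochromatic graphs.

The most recent account I know is that of Tomorad–Živković [TŽ, §3], for even $n$. In positive loop order it uses three spectral sequences, based on cores, stems and skeleta. It also uses a three-way splitting of a complex of rooted trees, a homology computation for strings of signs, and a separate treatment of loop order one.

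The shortest route I can assemble from the literature is therefore the exponential principle combined with this argument.

### What is new

The contribution is a simpler proof, in two respects.

1. **The tripod case.** We pass to the dual complex and record hairs by polynomials. The twisted differential then becomes edge contraction, corrected at leaves by a remainder modulo $x^2-\lambda$. Each of the two reductions of [TW] follows from a single identity, (7) or (8), obtained by creating one edge. These identities replace all three spectral sequences and their auxiliary computations. They hold for both parities of $n$ and all positive loop orders.

2. **The higher terms.** We check (1) directly by the Leibniz rule. This needs no auxiliary $L_\infty$-structure, exponential group or generating function. It uses no bracket or nilpotence assumption on the source, so $D$ needs no separate treatment.

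Formula (1), the two-stage outline of [TW], and the short argument for the line are not claimed as new. Creating an edge is the familiar extra-degeneracy trick from bar constructions. A related description of hairy graphs by decorated graphs appears in [TW2]. The only homology computation quoted in the proof is the classical one for untwisted trees, stated in §4.5.

## 2. Definitions

We recall the definitions from [W15] and [W17, §5].

**Graphs.** Graphs are connected and may have multiple edges and tadpoles. A hairy graph has at least one hair. "Vertex" means internal vertex. Hairs count as edges and contribute to valence. Thus $L$ has one edge, two free ends and no vertex.

Signs follow the Koszul rule, with edges of degree $n-1$, vertices of degree $-n$, and free ends of hairs of degree $-m$. Reversing an edge gives the sign $(-1)^n$. Consequently, hairs anticommute if $m=n$ and commute if $m=n-1$.

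We work with formal series of graphs. All series below converge, because the operations add edge numbers and only finitely many graphs have a given number of edges.

**$L_\infty$ conventions.** We shift degrees so that the operations $\ell_k$ are graded symmetric of degree $-1$. The source in the Theorem then becomes the complex $\mathbb K\oplus\mathrm{GC}_n^2$. A Maurer–Cartan element $\mu$ has degree $0$ and satisfies
$$
\sum_{k\ge1}\frac1{k!}\,\ell_k(\mu,\dots,\mu)=0. \tag{2}
$$
The twisted operations are $\ell_j^\mu=\sum_{i\ge0}\frac1{i!}\ell_{i+j}(\mu^{\otimes i},-)$.

**Insertion.** For a hairless graph $\gamma$, the operator $R_\gamma$ replaces a vertex by $\gamma$ and reconnects the incident half-edges to vertices of $\gamma$. We sum over all choices.

Let $\alpha$ be one half of the graph with two vertices and one edge. Then $R_\alpha$ is vertex splitting. The complex $\mathrm{GC}_n^2$ consists of the hairless graphs with all valences at least $2$. A graph with $E$ edges and $V$ vertices has degree $(n-1)E-n(V-1)$, and
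$$
d\gamma=R_\alpha\gamma-(-1)^{|\gamma|}R_\gamma\alpha .
$$

**Grafting.** Let $\mathcal M$ be the space of hairy graphs with no valence condition. A graph with $N$ free ends has shifted degree $(n-1)E-nV-m(N-1)+1$.

A connected directed acyclic graph on $\{1,\dots,k\}$ defines a $k$-ary *grafting* operation on $\mathcal M$. For each arrow $i\to j$, attach a free end of the $i$-th argument to a vertex of the $j$-th, and sum over all choices. The $L_\infty$-structure on $\mathcal M$ is as follows.

- $\ell_1=R_\alpha$.
- $\ell_2$ is the symmetrized grafting along one arrow.
- In cases (a) and (b), $\ell_k=0$ for $k\ge3$.
- In case (c), $\ell_k$ is a linear combination of graftings with $2k-3$ arrows, a number forced by degree. The coefficients are those of Shoikhet's element [Sh, W15]. Their values will not matter.

**The hairy graph complex.** The graph $c_1$ is a Maurer–Cartan element of $\mathcal M$. By definition, $\mathcal H$ is the subalgebra of $\mathcal M^{c_1}$ formed by graphs with all valences at least $2$. Its differential is
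$$
\delta=R_\alpha+\ell_2(c_1,-).
$$
The two parts of $\ell_2(c_1,-)$ are minus the splittings in which the new vertex receives nothing, and minus those in which it receives just one hair.

Thus $\mu=c_1+\omega$ satisfies (2) in $\mathcal M$, and $\mathcal H^\omega$ is a subalgebra of $\mathcal M^\mu$. With symmetry factors written out, the tripod element is $T=\sum_{k\ge1}c_{2k+1}/(2k+1)!$.

## 3. Formula (1) is an $L_\infty$-morphism

We need three observations about $\rho$.

**(i) Each $\rho(\xi)$ is a derivation of $\ell_k$ for $k\ge2$.** Every vertex of a grafted graph belongs to exactly one argument. Grafting onto a vertex and then inserting $\gamma$ there is the same as first inserting $\gamma$ and then grafting onto its vertices. This proves the claim for $R_\gamma$. It holds for $D$ because edge and vertex numbers add under grafting.

**(ii) $[\ell_1,\rho(\xi)]=\rho(d\xi)$.** In the graded commutator $[R_\alpha,R_\gamma]$, insertions at two different vertices cancel. The remaining terms insert one of $\alpha,\gamma$ into the other, and they sum to $R_{d\gamma}$. Also $[R_\alpha,D]=0$, since splitting adds one edge and one vertex.

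**(iii) The maps (1) take values in $\mathcal H$.** Inserting $\gamma\in\mathrm{GC}_n^2$ replaces a vertex by vertices of valence at least $2$. Moreover $Dc_1=0$. Hence $\rho(\xi)$ maps $\mathbb Kc_1\oplus\mathcal H$ into $\mathcal H$.

Now let $u=\xi_1\cdots\xi_r$ be a word in homogeneous elements, with $r\geq1$. Write $\rho(u)=\rho(\xi_1)\cdots\rho(\xi_r)$, and extend $d$ to words as a derivation. For $S\subset[r]=\{1,\dots,r\}$, let $u_S$ be the corresponding subword.

Apply $(-1)^{|u|}\rho(u)$ to (2). Using (ii) for the term $k=1$ and (i) for the others, we obtain
$$
\rho(du)\mu=\sum_{k\ge1}\frac1{k!}\sum_{S_1\sqcup\dots\sqcup S_k=[r]}\pm\,\ell_k\big(\rho(u_{S_1})\mu,\dots,\rho(u_{S_k})\mu\big).
$$
The sign is the Koszul sign of rearranging $u$ into $u_{S_1}\cdots u_{S_k}$.

An empty block contributes the argument $\mu$. There are $\binom kj$ ways to place $j$ nonempty blocks, so summing over the empty ones produces $\frac1{j!}\ell_j^\mu$.

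Finally, average over the orderings of the letters, with Koszul signs. A uniformly chosen ordering induces independent uniform orderings on disjoint blocks. Hence
$$
\sum_{i=1}^r\pm F_r(\xi_1,\dots,d\xi_i,\dots,\xi_r)
=\sum_{j\ge1}\frac1{j!}\sum_{\substack{S_1\sqcup\dots\sqcup S_j=[r]\\ S_1,\dots,S_j\ne\emptyset}}\pm\,\ell_j^\mu\big(F_{|S_1|}(\xi_{S_1}),\dots,F_{|S_j|}(\xi_{S_j})\big).
$$
This is the defining equation of an $L_\infty$-morphism with abelian source. ∎

If one quotes the linear quasi-isomorphisms, as [W17] does, its main theorem is now proved. We go on to prove them.

## 4. The linear term is a quasi-isomorphism

We use two elementary facts.

**(P1)** A complex is acyclic if $\partial s+s\partial$ is invertible for some $s$ of degree $1$. Indeed, this chain map induces both zero and an isomorphism on homology.

**(P2)** Suppose two complexes have complete descending filtrations starting with the whole complex. A filtered chain map that is a quasi-isomorphism on the associated graded is a quasi-isomorphism. Indeed, one constructs a primitive of any cycle in its cone order by order.

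The *body* of a hairy graph is the graph left after deleting its hairs. A *leaf* is a vertex that is univalent in the body. We record $j$ hairs at a vertex $v$ by the monomial $h_v^j$.

### 4.1. Only the tree part of $\mu$ matters

Filter both complexes by loop order, placing $\mathbb K$ in order $0$. Insertion and $\ell_2$ add loop orders. For $k\ge3$, the operation $\ell_k$ creates $(2k-3)-(k-1)>0$ additional loops.

By (P2), we may therefore drop all $\ell_k$ with $k\ge3$ and replace $\mu$ by its tree part $\mu_0$. It remains to treat the differential and map
$$
R_\alpha+\ell_2(\mu_0,-),\qquad F_1(\xi)=\rho(\xi)\mu_0 .
$$
Both preserve loop order. In particular, case (c) reduces to case (b).

A tree has degree $1-V+(n-1-m)(N-1)$, and $\mu_0$ has degree $0$. So $\mu_0=c_1+\lambda L$ with $\lambda\ne0$ in case (a). In case (b), $\mu_0$ is a series of one-vertex graphs.

### 4.2. The line: counting inner vertices

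Filter by the number of vertices, placing $\mathbb K$ at level $0$. At that level, $F_1$ is the isomorphism $1\mapsto\lambda L$.

At positive levels of the associated graded, the source has zero differential. Both $F_1$ and the target differential are nonzero multiples of $\chi=\sum_vh_v$, the operator that adds a hair. By (P2), it suffices to prove exactness of
$$
0\to\mathrm{GC}_n^2\xrightarrow{\chi}\{\text{one hair}\}\xrightarrow{\chi}\{\text{two hairs}\}\xrightarrow{\chi}\cdots .
$$
Here every graph has a vertex, and all valences are at least $2$.

Call a vertex *inner* if its valence in the body is at least $2$. The operator $s=\sum_{v\text{ inner}}\partial/\partial h_v$ preserves the valence condition. Since the $h_v$ are odd,
$$
(\chi s+s\chi)\Gamma=\#\{\text{inner vertices}\}\cdot\Gamma. \tag{3}
$$
A body with no inner vertex is a point or a single edge. The corresponding graphs vanish: we have $h_v^2=0$, and flipping the single edge changes the sign of $h_vh_w$. So (P1) applies, and case (a) is proved.

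### 4.3. The tripod: the dual differential

Now the $h_v$ are even, and $\mu_0$ is a power series $c(h)=h+O(h^2)$.

Splitting a vertex into $v$ and $w$ replaces its series of hairs $f(h)$ by $f(h_v+h_w)$. The operator $\ell_2(\mu_0,-)$ attaches a new leaf $w$ at a vertex $v$ and replaces $f(h_v)$ by
$$
-f(h_v)\,c'(h_w)-f'(h_v)\,c(h_w). \tag{4}
$$
The first term uses a hair of $\mu_0$ for the new edge, and the second uses a hair at $v$. The signs are the same as for $c_1$, because hairs are even.

The Maurer–Cartan equation for $\mu_0$ therefore reads
$$
c(h_v+h_w)=c(h_v)c'(h_w)+c'(h_v)c(h_w).
$$
Differentiating once in $h_w$ at $0$ gives $c''(0)=0$. Differentiating twice gives $c''=\lambda c$, where $\lambda=c'''(0)$ is nonzero by hypothesis. Hence
$$
c(h)=\sum_{k\ge0}\frac{\lambda^kh^{2k+1}}{(2k+1)!},\qquad F_1(\gamma)=c\Big(\sum_vh_v\Big)\gamma. \tag{5}
$$

Until §4.5, all graphs have positive loop order. In particular, no edge joins two leaves.

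We pass to the predual, using the pairing that counts isomorphisms of graphs with signs. On hairs, this pairs $\mathbb K[x]$ with $\mathbb K[[h]]$ by $\langle x^j,f\rangle=f^{(j)}(0)$. Splitting is transposed to contracting an edge and multiplying the two polynomials. Differentiation is transposed to multiplication by $x$. Thus the transpose of (4) is
$$
a\otimes b\longmapsto-a\bar b,\qquad\text{where }\ \bar b=\langle b,c'\rangle+\langle b,c\rangle\,x .
$$
By (5), $\overline{x^{2k}}=\lambda^k$ and $\overline{x^{2k+1}}=\lambda^kx$. So **$\bar b$ is the remainder of $b$ modulo the ideal $I=(x^2-\lambda)$.**

This leads to the following complex $C$. It is spanned by hairless graphs of positive loop order whose vertices are labelled multilinearly by $\mathbb K[x]$. A graph with a leaf labelled $1$ is set to zero, which is dual to the valence condition in $\mathcal H$. The differential $\partial$ sums the contractions of all non-tadpole edges, merging the labels $a,b$ into
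$$
\begin{cases}
a\,(b-\bar b)&\text{if $b$ labels a leaf},\\
ab&\text{if neither end is a leaf}.
\end{cases} \tag{6}
$$
Contracting two edges in opposite orders gives opposite orientations. It gives the same labels, because $a(b-\bar b)\in I$ has zero remainder. Hence $\partial^2=0$.

Let $G\subset C$ be the subcomplex in which all labels are $1$. Then $G$ is the predual of $\mathrm{GC}_n^2$. Since a hairy graph must have a hair, $C/G$ is the predual of the positive-loop part of our target.

We must show that the transpose $C/G\to G$ of $F_1$ is a quasi-isomorphism. This can be checked after extending scalars, so assume $\lambda=t^2$ with $t\in\mathbb K^\times$.

### 4.4. The tripod: two homotopies

Both homotopies create one edge. We orient the new graph so that contracting this edge restores the old orientation. Since contractions anticommute, creating the edge then anticommutes, on orientations, with contracting any other edge.

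Let $\bar C$ be the complex of leafless graphs of positive loop order with labels in $\mathbb K[x]/I$. Define $\pi:C\to\bar C$ by killing graphs with leaves and reducing labels modulo $I$. This is a surjective chain map, because by (6) a leaf can disappear only by producing a label in $I$.

**Lemma 1.** *The map $\pi$ is a quasi-isomorphism.*

*Proof.* The *core* of a graph is what remains after repeatedly deleting leaves. Using $\mathbb K[x]=I\oplus\operatorname{span}(1,x)$, take the label of each core vertex in one of these two summands. Call a core vertex *bad* if it meets a non-core edge or has its label in $I$. Then $\ker\pi$ is spanned by the graphs with at least one bad vertex.

For a core vertex $v$, define $s_v\Gamma$ as follows. Join a new vertex $w$ to $v$. Move the label of $v$ and all the old non-core edges at $v$ to $w$. Give $v$ the label $1$. Put $s=\sum_vs_v$. This operator preserves the core and takes values in $\ker\pi$.

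Three kinds of edge are contracted in $(\partial s+s\partial)\Gamma$.

- *The new edge of $s_v\Gamma$.* If $v$ meets a non-core edge of $\Gamma$, then $w$ is not a leaf, and contraction returns $\Gamma$. Otherwise $w$ is a leaf, and contraction replaces the label $a$ of $v$ by $a-\bar a$. In both cases the result is $\Gamma$ if $v$ is bad, and $0$ if it is not.
- *An old non-core edge.* The same line of (6) applies to it before and after $s_v$. Its contributions to $\partial s$ and $s\partial$ cancel.
- *A core edge.* Contracting it makes the core smaller.

Therefore
$$
(\partial s+s\partial)\Gamma=\#\{\text{bad vertices}\}\cdot\Gamma+(\text{graphs with smaller core}). \tag{7}
$$
On $\ker\pi$, this operator is triangular with positive integers on the diagonal. It is invertible, so $\ker\pi$ is acyclic by (P1). ∎

Evaluation at $\pm t$ identifies $\mathbb K[x]/I$ with $\mathbb K\times\mathbb K$. Using the two idempotents as labels, we view $\bar C$ as the complex of leafless graphs with vertices coloured $+$ or $-$. Call an edge *mixed* if its ends have different colours. Contracting a mixed edge gives zero, so $\partial$ preserves the number of mixed edges.

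**Lemma 2.** *The summand of $\bar C$ spanned by graphs with a mixed edge is acyclic.*

*Proof.* For a mixed edge $e$, let $s_e$ subdivide $e$ by a vertex of colour $+$. Regard the half with two $+$ ends as the new edge. Contracting it returns the original graph. Contraction of any other edge with equally coloured ends anticommutes with $s_e$. So $s=\sum_{e\text{ mixed}}s_e$ satisfies
$$
(\partial s+s\partial)\Gamma=\#\{\text{mixed edges}\}\cdot\Gamma. \tag{8}
$$
Apply (P1). ∎

A connected graph with no mixed edge is monochromatic. The two lemmas therefore give a quasi-isomorphism
$$
C\longrightarrow G\oplus G .
$$
It kills graphs with leaves. It sends a leafless graph $\gamma$, whose labels have product $a$, to $(a(t)\gamma,\;a(-t)\gamma)$.

This map sends $G\subset C$ isomorphically onto the diagonal. Passing to quotients gives a quasi-isomorphism $C/G\to G$, under which the same labelled graph goes to
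$$
\frac{a(t)-a(-t)}{2t}\,\gamma=\langle a,c\rangle\,\gamma .
$$
By (5), this is the transpose of $F_1$. Dualizing shows that $F_1$ is a quasi-isomorphism in positive loop order.

### 4.5. The tripod: trees

We use the following classical fact.

> If $n-m$ is odd, the loop order zero homology of the untwisted complex $(\mathrm{HGC}_{m,n},\delta)$ is one-dimensional and is spanned by the tripod.

See [AT], or [TW, §3.1] where it is recalled. It reflects the fact that the free Lie algebra on one odd generator $y$ is spanned by $y$ and $[y,y]$. Allowing bivalent vertices does not change the untwisted homology [FTW, §7].

Filter the tree part by the number of hairs, placing $\mathbb K$ at level $3$. The associated graded differential is $\delta$, and
$$
F_1(1)=D\mu_0=\tfrac{\lambda}{3}\,c_3+(\text{graphs with more hairs}).
$$
Since $\lambda\ne0$, (P2) shows that $F_1$ is a quasi-isomorphism in loop order zero too. This proves case (b), and hence case (c).

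Finally, a complex over a field is quasi-isomorphic to its homology. So the abelian source is formal, and therefore so is $\mathcal H^\omega$. The Theorem is proved. ∎

**Remark (trivalent graphs).** Suppose that all vertices in $\omega$ have valence at least $3$, as for $L,T,T'$. The inclusion of the at least trivalent hairy graphs into $\mathcal H$ is a quasi-isomorphism for $\delta$, as just recalled. It remains one after twisting: apply (P2) to the filtration by eigenvalues of $D$, which every term involving $\omega$ raises. Composing $F$ with an $L_\infty$ quasi-inverse of this inclusion gives an $L_\infty$-quasi-isomorphism to the trivalent complex.
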